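\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\calg}{\mathcal{G}}
\newcommand{\calm}{\mathcal{M}}
\newcommand{\calt}{\mathcal{T}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\den}{\operatorname{den}}
\newcommand{\Lev}{\operatorname{Lev}}

\title{Break lines and automorphisms of free MV-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\calm_n$ be the free MV-algebra on $n$ generators. Its automorphism group is the group of homeomorphisms of the $n$-cube that are piecewise given by invertible integer affine maps. We show that this group is not finitely generated when $n\ge2$. More generally, the automorphism group of a finitely presented MV-algebra is finitely generated if and only if its maximal spectrum has dimension at most one, and then it is finite.

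We also attach to an automorphism of $\calm_2$ a closed polygonal cycle for each rational number between $0$ and $1/2$. The winding numbers of these cycles give a retraction of $\Aut(\calm_2)$ onto the semidirect product of a free abelian group of infinite rank and a dihedral group of order eight. In particular, $\Aut(\calm_2)$ is not the normal closure of a finite set.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $P\subset[0,1]^m$ be a rational polyhedron and let $\calm(P)$ be the MV-algebra of continuous functions $P\to[0,1]$ that are piecewise affine with integer coefficients. Every finitely presented MV-algebra has this form, and $P$ is its maximal spectrum. The cube gives the free MV-algebra $\calm_n=\calm([0,1]^n)$, whose automorphisms are the invertible substitutions of \L ukasiewicz logic in $n$ variables. The group $\Aut(\calm(P))$ is isomorphic to the group $\calg(P)$ of \emph{$\ZZ$-homeomorphisms} of $P$. These are the homeomorphisms which, together with their inverses, are piecewise affine with integer coefficients.

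Di Nola, Grigolia and Panti \cite{DGP} described $\Aut(\calm_n)$ in these terms. The group has order two for $n=1$, but for $n\ge2$ it is infinite and has rich dynamics; for instance, Panti \cite{P1} found Bernoulli automorphisms in it. Much less is known about its algebraic structure, see \cite{P2}. Its relatives in dimension one, Thompson's groups $F$ and $T$, are finitely presented \cite{CFP}. As far as we know, it has not been decided whether $\Aut(\calm_n)$ is finitely generated for any $n\ge 2$. We answer this question for all finitely presented MV-algebras.

\begin{theoremA}\label{thm A}
Let $P$ be a rational polyhedron. If $\dim P\le1$ then $\Aut(\calm(P))$ is finite, and if $\dim P\ge2$ then it is not finitely generated. Moreover, for $n\ge2$, no nontrivial normal subgroup of $\Aut(\calm_n)$ is contained in a finitely generated subgroup.
\end{theoremA}

Thus no finite list of invertible substitutions in two or more variables produces all the others. By the equivalence of \cite{M1}, the same dichotomy holds for finitely presented unital lattice-ordered abelian groups.

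The proof of Theorem \ref{thm A} is elementary. It keeps track of the denominators of the hyperplanes along which a homeomorphism fails to be affine. It does not exclude that the group is generated by finitely many conjugacy classes. For two generators we can exclude this too, by turning the break lines into homomorphisms. Let $D$ be the group of the eight symmetries of the square, and let $\calt$ be the group of twists along concentric squares defined in section \ref{sect 2.2}. It is free abelian of countably infinite rank.

\begin{theoremA}\label{thm B}
{\rm(1)} There is a retraction of $\Aut(\calm_2)$ onto its subgroup $\calt\rtimes D$. Consequently, $\Aut(\calm_2)$ maps onto $\calt/2\calt$ and is not the normal closure of a finite set, and its orientation preserving subgroup maps onto $\calt$.

{\rm(2)} For every rational polyhedron $P\subset[0,1]^2$ of dimension two, $\Aut(\calm(P))$ has a subgroup of finite index whose abelianization has infinite torsion-free rank.
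\end{theoremA}

The main step is a conservation law: the break lines of each arithmetic type, counted with multiplicity, form a closed cycle. We derive it from the homology of modular curves and the formula $\sum b_i=3m-12$ for smooth complete fans in the plane.

Some of the ingredients have earlier sources. Orbits of break points are a classical obstruction to finite generation for piecewise linear groups on the line, see Bieri and Strebel \cite{BS}, and section \ref{sect 3} is a higher-dimensional version of that idea. Twists along concentric polygons appear in Panti's work \cite{P1}. Piecewise $SL_2(\ZZ)$ geometry, and the relation among the shears that meet at a vertex of an area preserving map, were studied by Greenberg \cite{G1,G2}.

Section \ref{sect 2} recalls $\ZZ$-homeomorphisms, gives the examples that we need and treats dimension one. We prove Theorem \ref{thm A} in section \ref{sect 3} and Theorem \ref{thm B} in section \ref{sect 4}.

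\section{$\ZZ$-homeomorphisms}\label{sect 2}

For background on MV-algebras and rational polyhedra we refer to \cite{M2}. After the duality is recalled, only the geometry is used.

\subsection{Definition}
A \emph{rational polyhedron} is a finite union of simplices in $\RR^m$ with rational vertices. An \emph{integer affine map} is a map $x\mapsto Ax+b$, where $A$ and $b$ have integer entries.

\begin{definition}
(1) A map between rational polyhedra is a \emph{$\ZZ$-map} if its domain has a rational triangulation on each simplex of which it agrees with an integer affine map.

(2) A \emph{$\ZZ$-homeomorphism} is a bijective $\ZZ$-map whose inverse is a $\ZZ$-map. The $\ZZ$-homeomorphisms from $P$ to itself form a group $\calg(P)$.
\end{definition}

The functor $P\mapsto\calm(P)$ is a duality between rational polyhedra in cubes, with $\ZZ$-maps as morphisms, and finitely presented MV-algebras \cite{MS,M2}. In particular, sending $g$ to $f\mapsto f\circ g^{-1}$ defines an isomorphism
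\[\calg(P)\cong\Aut(\calm(P)).\]

The \emph{denominator} $\den(x)$ of a rational point is the least common denominator of its coordinates. If $g$ is a $\ZZ$-map then $\den(g(x))$ divides $\den(x)$. Therefore $\ZZ$-homeomorphisms preserve denominators. Note that $P$ contains only finitely many points of each denominator.

\subsection{Examples}\label{sect 2.2}
(1) Hats. Let $r=a/q$ be in lowest terms with $q\ge2$, and let $a'/q'<r<a''/q''$ be its Farey parents. Thus $q=q'+q''$ and $aq'-a'q=a''q-aq''=1$. The function
\[\eta_r(y)=\max\bigl(0,\min(q'y-a',\ a''-q''y)\bigr)\]
attains its maximum $1/q$ at $r$, and vanishes when $|y-r|\ge1/q$. Its slope jumps by $-q$ at $r$, by $q'$ at $a'/q'$, by $q''$ at $a''/q''$, and nowhere else.

\smallskip
(2) Twists. Let $S=[0,1]^2$ and let $\rho(x,y)=(1-y,x)$ be its quarter turn. For $0\le h\le1/2$, let $C_h$ be the boundary of $[h,1-h]^2$, oriented counterclockwise. Let $\varphi\colon[0,1/2]\to\RR$ be a $\ZZ$-map with $\varphi(0)=\varphi(1/2)=0$. The \emph{twist} $\tau_\varphi\colon S\to S$ moves each point of $C_h$ along $C_h$ by the signed distance $\varphi(h)$.

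Explicitly, every point of $S$ has the form $\rho^j(h+\sigma,h)$ with $0\le\sigma\le1-2h$. If $l$ is an integer such that $l(1-2h)\le\sigma+\varphi(h)\le(l+1)(1-2h)$, then
\begin{equation}\label{eq twist}
\tau_\varphi\bigl(\rho^j(h+\sigma,h)\bigr)=\rho^{j+l}\bigl(h+\sigma+\varphi(h)-l(1-2h),\ h\bigr).
\end{equation}
For fixed $j$, both $h$ and $\sigma$ are integer affine functions of the point. Only finitely many values of $l$ are needed, because $\varphi(h)/(1-2h)$ is bounded. Hence $\tau_\varphi$ is a $\ZZ$-map. Since $\tau_\varphi\tau_\psi=\tau_{\varphi+\psi}$, the twists form an abelian subgroup $\calt$ of $\calg(S)$. It fixes the boundary of $S$ pointwise. The rotations in $D$ centralize $\calt$, and the reflections invert it.

Let $\Theta=\QQ\cap(0,1/2)$, and let $\theta=a/q\in\Theta$ be in lowest terms. The affine piece of $\varphi$ to the right of $\theta$, minus the piece to the left, has integer coefficients and vanishes at $\theta$. It is therefore equal to $k_\theta(\varphi)(qh-a)$ for an integer $k_\theta(\varphi)$.

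\begin{proposition}\label{prop twist}
The map $\tau_\varphi\mapsto(k_\theta(\varphi))_{\theta\in\Theta}$ is an isomorphism $\calt\to\bigoplus_{\theta\in\Theta}\ZZ$.
\end{proposition}
\begin{proof}
If $\tau_\varphi$ is the identity then $\varphi(h)/(4-8h)$ is an integer for all $h<1/2$. By continuity this integer is constant, so $\varphi=0$. Thus the map is well defined. If all $k_\theta(\varphi)$ vanish then $\varphi$ is affine, hence zero. Finally, the Farey parents of $\theta\in\Theta$ lie in $[0,1/2]$, so $\eta_\theta$ defines a twist. We have $k_\theta(\eta_\theta)=-1$, and $k_{\theta'}(\eta_\theta)=0$ for every other $\theta'$ whose denominator is at least that of $\theta$. Surjectivity follows by induction on the denominator.
\end{proof}

\subsection{Polyhedra of dimension one}

\begin{proposition}\label{prop dim 1}
An element of $\calg(P)$ that maps a rational segment $I\subset P$ to itself and fixes its endpoints is the identity on $I$. If $\dim P\le1$ then $\calg(P)$ is finite.
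\end{proposition}
\begin{proof}
Such an element is increasing on $I$ and permutes the finitely many points of $I$ of each denominator. So it fixes all rational points of $I$, and these are dense.

Suppose that $\dim P\le1$. For large $N$, the finite set $V$ of points of $P$ of denominator at most $N$ is the vertex set of a triangulation of $P$. The group $\calg(P)$ permutes $V$, hence also the edges of this triangulation. An element that fixes $V$ pointwise maps every edge to itself, and so it is the identity. Thus $\calg(P)$ embeds in the symmetric group of $V$.
\end{proof}

\section{Levels}\label{sect 3}

Throughout this section $P\subset\RR^m$ is a rational polyhedron of dimension $d\ge2$.

\subsection{Definition}

\begin{definition}
(1) The \emph{level} of a rational simplex is the greatest common divisor of the denominators of its rational points.

(2) The \emph{break locus} $B(g)$ of $g\in\calg(P)$ is the set of points that have no neighborhood in $P$ on which $g$ agrees with an integer affine map.

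(3) We write $\Lev(g)$ for the set of levels of the rational $(d-1)$-simplices contained in $B(g)$.
\end{definition}

\begin{lemma}\label{lem chart}
Let $\Delta\subset\RR^m$ be a rational $e$-simplex with affine hull $H$. The level $c$ of $\Delta$ depends only on $H$. Moreover, there is an affine bijection $\kappa\colon H\to\RR^e$, defined over $\QQ$, such that
\begin{itemize}
\item[\rm(a)] $\den(x)=c\,\den(\kappa(x))$ for every rational point $x\in H$;
\item[\rm(b)] for every integer affine map $T\colon\RR^e\to\RR^e$, the map $\kappa^{-1}T\kappa$ extends to an integer affine map of $\RR^m$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\Lambda$ be the lattice of integer points in the linear span of $H\times\{1\}\subset\RR^{m+1}$. A rational point $x\in H$ corresponds to the primitive vector $\den(x)(x,1)\in\Lambda$. The cone over $\Delta\times\{1\}$ has nonempty interior in this span, so its lattice points generate $\Lambda$. Hence the last coordinate maps $\Lambda$ onto $c\ZZ$, which proves the first claim.

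Choose a basis $b_0,\ldots,b_e$ of $\Lambda$ such that the last coordinate is $c$ on $b_0$ and zero on the other vectors. Define $\kappa(x)=(\xi_1,\ldots,\xi_e)$ by $c(x,1)=b_0+\sum\xi_ib_i$. Comparing primitive vectors gives (a). The map $T$ in (b) induces an endomorphism of $\Lambda$ that preserves the last coordinate. Its first $m$ coordinates extend to homomorphisms $\ZZ^{m+1}\to\ZZ$, because $\Lambda$ is a direct summand. This gives (b).
\end{proof}

\begin{proposition}\label{prop lev}
For $g,h\in\calg(P)$, the set $\Lev(g)$ is finite and
\[\Lev(gh)\subset\Lev(g)\cup\Lev(h).\]
In particular, the levels that occur in a finitely generated subgroup are bounded.
\end{proposition}
\begin{proof}
Choose a rational triangulation on whose simplices $g$ is integer affine. The relative interior of a $d$-simplex is open in $P$, so $B(g)$ lies in the $(d-1)$-skeleton. Every $(d-1)$-simplex in $B(g)$ therefore has the same affine hull as one of finitely many simplices. By Lemma \ref{lem chart}, $\Lev(g)$ is finite.

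Now let $\Delta\subset B(gh)$ be a rational $(d-1)$-simplex. We have $B(gh)\subset B(h)\cup h^{-1}B(g)$, and break loci are closed. So we may shrink $\Delta$, keeping its affine hull, until $h$ is affine on $\Delta$ and either $\Delta\subset B(h)$ or $h(\Delta)\subset B(g)$. Since $h$ preserves denominators, $\Delta$ and $h(\Delta)$ have the same level. This proves the inclusion. For the last statement, use a finite generating set that is closed under inverses.
\end{proof}

\subsection{Automorphisms with small support}\label{sect 3.2}

\begin{proposition}\label{prop small}
Let $U$ be a nonempty open subset of the relative interior of a $d$-simplex in a rational triangulation of $P$, and let $N\ge1$. Then there exists $g\in\calg(P)$, supported in a compact subset of $U$, such that $\Lev(g)$ contains an integer greater than $N$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem chart}, we may identify $U$ with an open subset of $\RR^d$. This only divides all levels by a constant. Write the points of $\RR^d$ as $(x,y,z)$ with $z\in\RR^{d-2}$.

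Choose $0<\epsilon<1$ and a rational point $(x_0,y_*,z_0)$ with two properties: the closed cube of radius $3\epsilon$ around it lies in $U$, and $x_0$ and the coordinates of $z_0$ have denominators greater than $1/\epsilon$. Let $y_0$ be a rational number with $|y_0-y_*|<\epsilon$ and denominator $q>\max(N,1/\epsilon)$. Put $\chi(z)=\min_i\eta_{z_{0,i}}(z_i)$, with $\chi=\infty$ if $d=2$, and
\[\varphi(y,z)=\min(\eta_{y_0}(y),\chi(z)),\qquad\psi(x,z)=\min(\eta_{x_0}(x),\chi(z)).\]
Both functions take values in $[0,\epsilon]$. The shears
\[s(x,y,z)=(x+\varphi(y,z),y,z),\qquad t(x,y,z)=(x,y+\psi(x,z),z)\]
and their inverses are piecewise integer affine. We define
\[g=t\,s^{-1}t^{-1}s.\]

We first bound the support of $g$. If $|y-y_0|>2\epsilon$, then the factors $s$ and $s^{-1}$ act trivially when $g$ is evaluated at $(x,y,z)$. If $|x-x_0|>2\epsilon$, then the factors $t^{-1}$ and $t$ act trivially. If a coordinate of $z-z_0$ exceeds $\epsilon$ in absolute value, then all four factors act trivially. In each case the point is fixed. Hence $g$ is supported in a compact subset of $U$, and it extends by the identity to an element of $\calg(P)$.

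Let $p_0=(x_0,y_0,z_0)$ and $\delta=\psi(x_0,z_0)>0$. The number $\delta$ does not depend on $y_0$, so we can take $q$ so large that
\[\psi(x_0+1/q,z_0)>\delta/2>1/q.\]
Since $\chi(z_0)\ge\delta>1/q$, we have $\varphi(y,z)=\eta_{y_0}(y)$ near $(y_0,z_0)$. In particular $s(p_0)=(x_0+1/q,y_0,z_0)$. For $p$ near $p_0$, the second coordinate of $t^{-1}s(p)$ is therefore less than $y_0-1/q$. So $s^{-1}$ fixes $t^{-1}s(p)$, and $g(p)=s(p)$. It follows that $B(g)$ contains a neighborhood of $p_0$ in the hyperplane $y=y_0$, which has level $q$.
\end{proof}

\subsection{Main result on finite generation}

\begin{proof}[Proof of Theorem \ref{thm A}]
The case $\dim P\le1$ is Proposition \ref{prop dim 1}. If $\dim P\ge2$, then the levels occurring in $\calg(P)$ are unbounded by Proposition \ref{prop small}. By Proposition \ref{prop lev}, the group is not finitely generated.

Now let $P=[0,1]^n$ with $n\ge2$, and let $h\ne1$ lie in a normal subgroup $K$. Choose an open set $U$ as in Proposition \ref{prop small} such that $h(U)\cap U=\emptyset$. If $g$ is supported in a compact subset of $U$, then $hg^{-1}h^{-1}$ is the identity on $U$. So the element $ghg^{-1}h^{-1}$ of $K$ agrees with $g$ on $U$, and its break locus contains $B(g)$. Thus the levels occurring in $K$ are unbounded, and $K$ lies in no finitely generated subgroup.
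\end{proof}

\section{Automorphisms in dimension two}\label{sect 4}

Let $\widehat\calg$ be the group of homeomorphisms $g$ of $\RR^2$ for which the plane has a finite subdivision into rational convex polygons, possibly unbounded, on each of which $g$ is an integer affine map of determinant $1$. Its elements preserve area and orientation. Let $\calg_c$ be the subgroup of elements with compact support.

\subsection{Break cycles}
A rational line has an equation $f_0=r$, where $f_0$ is a primitive integer linear form, unique up to sign. The level of the line is the denominator of $r$. Suppose that this level is at least $3$. Then exactly one function $f\in\pm f_0+\ZZ$ takes on the line a value $\theta\in\Theta$. We call $\theta$ the \emph{type} of the line. Types are preserved by invertible integer affine maps.

We orient the line by the primitive vector $u_f$ such that $df(w)=\det(u_f,w)$ for all $w$. The half-plane $f>\theta$ is then on the left. For $\theta=a/q$ in lowest terms, define the shear
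\[E_f(p)=p+(qf(p)-a)\,u_f.\]
Every integer affine map of determinant $1$ that fixes the line pointwise is a power of $E_f$. Indeed, such a map has the form $p\mapsto p+(qf(p)-a)u$ with $u$ parallel to the line. The values of $qf-a$ on $\ZZ^2$ have no common divisor, so $u$ is an integer vector.

\begin{definition}
Let $g\in\widehat\calg$ and $\theta\in\Theta$, and choose a subdivision as above. For an edge $e$ on a line of type $\theta$, let $A_+$ and $A_-$ be the affine pieces of $g$ on its left and on its right, and write $A_-^{-1}A_+=E_f^{k_e}$. The \emph{break chain} of type $\theta$ is
\[Z_\theta(g)=\sum_ek_e\,e,\]
where each $e$ is oriented by $u_f$.
\end{definition}

We identify chains that differ by subdivision of edges. Then $Z_\theta(g)$ depends only on $g$, and it is zero for all but finitely many $\theta$.

\begin{lemma}\label{lem cocycle}
Let $g,h\in\widehat\calg$ and let $\alpha$ be an invertible integer affine map. Then
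\[Z_\theta(gh)=Z_\theta(h)+h^{-1}Z_\theta(g)\qquad\textup{and}\qquad Z_\theta(\alpha g\alpha^{-1})=\alpha Z_\theta(g).\]
\end{lemma}
\begin{proof}
Choose a subdivision such that $h$ is affine on its polygons and $g$ is affine on their images. Let $e$ be an edge of type $\theta$ with function $f$, and let $B_\pm$ be the adjacent pieces of $h$. Since $B_-^{-1}B_+$ preserves $f$, the function of the edge $h(e)$ is $f'=fB_-^{-1}=fB_+^{-1}$. So $h$ respects the sides and the orientations of these two edges, and $B_-^{-1}E_{f'}B_-=E_f$. If $A_\pm$ are the pieces of $g$ along $h(e)$, then
\[(A_-B_-)^{-1}(A_+B_+)=\bigl(B_-^{-1}(A_-^{-1}A_+)B_-\bigr)\,(B_-^{-1}B_+).\]
Comparing exponents gives the first formula.

The function of the edge $\alpha(e)$ is $f''=f\alpha^{-1}$, and the linear part of $\alpha$ sends $u_f$ to $\det(\alpha)u_{f''}$. Hence $\alpha E_f\alpha^{-1}=E_{f''}^{\det\alpha}$. If $\det\alpha=-1$, both the coefficient and the orientation of the edge are reversed. This gives the second formula.
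\end{proof}

The next lemma is the conservation law mentioned in the introduction.

\begin{lemma}\label{lem cycle}
For $g\in\widehat\calg$ and $\theta\in\Theta$, the chain $Z_\theta(g)$ has no boundary.
\end{lemma}
\begin{proof}
Let $v$ be a vertex of the subdivision, and let $u_1,\ldots,u_m$ be the primitive vectors along the edges leaving $v$, in counterclockwise order. Indices are taken modulo $m$. After adding edges, we may assume that $\det(u_i,u_{i+1})=1$ for all $i$. Let $A_i$ be the piece of $g$ between $u_i$ and $u_{i+1}$, and put $T_i=A_{i-1}^{-1}A_i$. Then
\begin{equation}\label{eq product}
T_1T_2\cdots T_m=1.
\end{equation}
The linear part of $T_i$ is $U_{u_i}^{n_i}$ for an integer $n_i$, where $U_u(w)=w+\det(u,w)u$.

Suppose that the $i$-th edge $e$ has type $\theta=a/q$. If $u_i=u_f$, then $e$ is oriented away from $v$ and $n_i=qk_e$. If $u_i=-u_f$, then $e$ is oriented towards $v$ and $n_i=-qk_e$. So we must show that the sum of the $n_i$ over the edges of type $\theta$ is zero.

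We first sum over all edges. Write $u_{i-1}+u_{i+1}=b_iu_i$. The $u_i$ generate a smooth complete fan, so $\sum b_i=3m-12$, see \cite[Section 2.5]{F}. Let $u_i'$ be the image of $u_i$ under the linear part of $A_i$, or equivalently of $A_{i-1}$. Since $g$ is an orientation preserving homeomorphism, the $u_i'$ also generate a smooth complete fan. The linear part of $T_i$ sends $u_{i+1}$ to $u_{i+1}+n_iu_i$, and therefore $u'_{i-1}+u'_{i+1}=(b_i+n_i)u_i'$. The same formula for the second fan yields
\begin{equation}\label{eq twelve}
\sum_{i=1}^mn_i=0.
\end{equation}

Next, let $\Gamma$ be the group of integer affine maps of determinant $1$ that fix $v$. It contains every $T_i$. Taking linear parts identifies $\Gamma$ with the finite index subgroup
\[\{\gamma\in SL_2(\ZZ)\mid\gamma v-v\in\ZZ^2\}.\]
Let $\overline\Gamma$ be its image in $PSL_2(\ZZ)$, and let $Y$ be the quotient of the upper half-plane by $\overline\Gamma$. This is a compact connected Riemann surface with finitely many points removed, see \cite[Chapter 2]{DS}. These points, the cusps, correspond to the $\Gamma$-orbits of rational lines through $v$. If the line with primitive direction $u$ belongs to the cusp $c$, then its stabilizer in $\overline\Gamma$ is generated by $U_u^{w_c}$, where $w_c\ge1$ is the width of $c$.

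Projecting a path from a base point $\zeta$ of the half-plane to $\gamma\zeta$ defines a homomorphism $\overline\Gamma\to H_1(Y,\ZZ)$. It sends $U_u^{w_c}$ to the class $\lambda_c$ of a small loop around $c$. All these loops turn in the same direction, because all $U_u$ are conjugate in $SL_2(\ZZ)$. Let $n(c)$ be the sum of the $n_i$ over the edges whose line belongs to $c$. Equation (\ref{eq product}) implies
\[\sum_c\frac{n(c)}{w_c}\,\lambda_c=0.\]
The only relations among the $\lambda_c$ are the multiples of $\sum_c\lambda_c=0$. Hence there is an integer $\nu$ such that $n(c)=\nu w_c$ for all $c$. By (\ref{eq twelve}) we have $\nu\sum_cw_c=0$, so $n(c)=0$ for every cusp $c$.

Finally, $\Gamma$ preserves types. So the lines of type $\theta$ through $v$ form a union of cusps, and the sum of the corresponding $n_i$ is zero.
\end{proof}

If $g\in\calg_c$, then $Z_\theta(g)$ is a compact cycle. Let $W_\theta(g)(p)\in\ZZ$ be its winding number around a point $p$ outside its support. Orientation preserving homeomorphisms of the plane preserve winding numbers. Thus Lemma \ref{lem cocycle} gives, for $g,h\in\calg_c$,
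\begin{equation}\label{eq winding}
W_\theta(gh)=W_\theta(h)+W_\theta(g)\circ h
\end{equation}
at every point where both terms on the right are defined.

\subsection{Main result in dimension two}
Let $P\subset\RR^2$ be a rational polyhedron of dimension two, and let $\partial P$ be its boundary in the plane. By invariance of domain, $\calg(P)$ preserves $\partial P$. Let $\calg_0(P)$ be the subgroup that fixes $\partial P$ pointwise. It has finite index, by Proposition \ref{prop dim 1} applied to $\partial P$. On a two-dimensional piece, a $\ZZ$-homeomorphism is an invertible integer affine map. So extension by the identity embeds $\calg_0(P)$ in $\calg_c$.

\begin{proof}[Proof of Theorem \ref{thm B}]
(1) An element of $\calg(S)$ preserves the boundary of the square and permutes its corners, which are the only points of denominator $1$. After composing with a unique element of $D$, it fixes the corners. It then fixes the boundary pointwise, by Proposition \ref{prop dim 1}. Thus $\calg(S)=\calg_0(S)\rtimes D$.

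The center $o=(1/2,1/2)$ is the only interior point of denominator $2$, so it is fixed by $\calg(S)$. It lies on no line of level at least $3$. By (\ref{eq winding}), the map
\[w\colon\calg_0(S)\longrightarrow\bigoplus_{\theta\in\Theta}\ZZ,\qquad g\longmapsto\bigl(W_\theta(g)(o)\bigr)_{\theta\in\Theta}\]
is a homomorphism. Lemma \ref{lem cocycle} shows that $w(\alpha g\alpha^{-1})=\det(\alpha)\,w(g)$ for $\alpha\in D$.

We now evaluate $w$ on a twist $\tau_\varphi$. By (\ref{eq twist}), its break locus in the plane lies on three kinds of segments:
\begin{itemize}
\item the sides and the diagonals of $S$;
\item the segments $\sigma+\varphi(h)=l(1-2h)$;
\item the sides of the squares $C_\theta$ with $k_\theta(\varphi)\ne0$.
\end{itemize}
The first two kinds have level $1$. For the second kind, this holds because the coefficient of $\sigma$ in the equation is $1$.

The bottom side of $C_\theta$ has type $\theta$, with $f=y$ and $u_f=(1,0)$. Near all but finitely many of its points, the twist has the form
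\[(x,y)\mapsto\rho^l\bigl(x+\varphi(y)-l(1-2y),\,y\bigr)\]
with $l$ constant. So there $A_-^{-1}A_+=E_f^{k_\theta(\varphi)}$. Rotating to the other three sides, we obtain
\[Z_\theta(\tau_\varphi)=k_\theta(\varphi)\,C_\theta\qquad\textup{and}\qquad w(\tau_\varphi)=(k_\theta(\varphi))_{\theta\in\Theta}.\]

By Proposition \ref{prop twist}, $w$ restricts to an isomorphism on $\calt$. Hence $r=(w|_\calt)^{-1}\circ w$ is a retraction of $\calg_0(S)$ onto $\calt$. It commutes with conjugation by $D$, so it extends to a retraction $\calg(S)\to\calt\rtimes D$.

The group $D$ acts on $\calt$ through the determinant. Therefore $\calt\rtimes D$ maps onto $\calt/2\calt$, and its orientation preserving subgroup is $\calt\times\langle\rho\rangle$. Since $\calt/2\calt$ is abelian and not finitely generated, $\calg(S)$ is not the normal closure of a finite set.

\smallskip
(2) The elements of $\calg_c$ preserve area. So by (\ref{eq winding}), each
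\[a_\theta(g)=\int_{\RR^2}W_\theta(g)\]
is a homomorphism $\calg_0(P)\to\RR$. Consider the elements $g=ts^{-1}t^{-1}s$ of section \ref{sect 3.2}, supported in the interior of $P$, in the standard coordinates of the plane. Here
\[s(x,y)=(x+\eta_{y_0}(y),y),\qquad t(x,y)=(x,y+\eta_{x_0}(x)),\]
and both shears lie in $\widehat\calg$. Fix $x_0$, and take the denominator $q$ of $y_0$ larger than that of $x_0$. Let $L$ be the line $y=y_0$ and let $\theta$ be its type.

All other break lines of $s$ and $t$ have level less than $q$. Hence
\[Z_\theta(t^{\pm1})=0,\qquad Z_\theta(s)=-Z_\theta(s^{-1})=\pm L.\]
Using Lemma \ref{lem cocycle} and the equality $sL=L$ of oriented lines, we find
\[Z_\theta(g)=Z_\theta(s)-s^{-1}t\,Z_\theta(s)=\pm\,s^{-1}(L-tL).\]
The cycle $L-tL$ bounds a translate of the region under the graph of $\eta_{x_0}$. Therefore $a_\theta(g)=\pm\int\eta_{x_0}\ne0$. On the other hand, $a_{\theta'}(g)=0$ whenever $\theta'$ has denominator greater than $q$.

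Choosing $y_0$ with strictly increasing denominators, we get an infinite sequence of elements on which the corresponding homomorphisms $a_\theta$ form a triangular matrix with nonzero diagonal. These elements are linearly independent in the abelianization of $\calg_0(P)$.
\end{proof}

\subsection{Example}
Let $\varphi(h)=\eta_{1/3}(h)=\min(h,1-2h)$ on $[0,1/2]$. The twist $\tau_\varphi$ rotates the square $[1/3,2/3]^2$ by a quarter turn. Four break edges meet at $v=(1/3,1/3)$. The table lists them counterclockwise, together with the affine piece that follows each edge.
\[\begin{array}{c|c|c|c}
u_i&\textup{level}&A_i(x,y)&n_i\\ \hline
(1,0)&3&(1-y,\ x)&-3\\
(0,1)&3&(3x-y,\ x)&3\\
(-1,-1)&1&(x+y,\ y)&1\\
(2,-1)&1&(1-y,\ x+3y-1)&-1
\end{array}\]
The first two edges have type $1/3$, and their contributions cancel, as Lemma \ref{lem cycle} requires. We have $Z_{1/3}(\tau_\varphi)=-C_{1/3}$, and all other break cycles vanish.

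\subsection{Further questions}
Theorem \ref{thm B} produces a large quotient of the abelianization of $\Aut(\calm_2)$, but it does not compute the abelianization. One may ask whether conjugates of twists and the symmetries of the square generate the whole group.

Break cycles and their winding numbers are specific to surfaces. We have not determined whether $\Aut(\calm_n)$ is the normal closure of a finite set when $n\ge3$.

\end{document}
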